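\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
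\newcommand{\ep}{\epsilon}

\title{Equilibrium States for Center Isometries\\ beyond the Bowen Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibrium states of center isometries for H\"older potentials that vary along the center leaves. For transitive center isometries we show that bounded conformal families of measures on the two strong foliations force uniqueness. For smooth accessible ones we give a necessary and sufficient condition, involving finitely many iterates, for such families to exist. It holds on an open set of potentials, which contains those constant on center leaves and the geometric potential. On this set the equilibrium state has product structure, is Bernoulli and mixes faster than any power. Without accessibility uniqueness can fail for arbitrarily small smooth potentials, even when both strong foliations are minimal.
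\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This article deals with the thermodynamic formalism of partially hyperbolic maps that act isometrically on their center leaves. Let $f$ be a diffeomorphism of a closed connected manifold $M$ and $\varphi:M\to\R$ a continuous potential. Write $S_n\varphi=\sum_{j<n}\varphi\circ f^j$, and $D(x,\ep,n)$ for the Bowen ball. By the variational principle the topological pressure is
\[
P(\varphi)=\sup_{\mm}\Big(h_\mm(f)+\int\varphi\,d\mm\Big),
\]
where $\mm$ ranges over the invariant probabilities. The measures that attain the supremum are the \emph{equilibrium states}. For a mixing Anosov diffeomorphism every H\"older potential has exactly one, and it is Bernoulli \cite{Bowen}.

The map $f$ is a \emph{center isometry} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles such that, for some metric and some $\lambda<1$, $Df|E^c$ is an isometry and $\|Df|E^s\|,\|Df^{-1}|E^u\|<\lambda$. There are then invariant foliations $W^s,W^u,W^c,W^{cs},W^{cu}$. Put $J^*=|\det Df|E^*|$ for $*=s,u$.

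Carrasco and Rodriguez-Hertz \cite{CRH} considered $C^2$ center isometries with minimal strong foliations and H\"older potentials that are constant on center leaves. They built families $\mu^u,\mu^s$, with one Radon measure on each strong leaf, satisfying
\begin{equation}\label{eq:conformal}
f^{-1}_*\mu^u_{fx}=e^{P(\varphi)-\varphi}\mu^u_x,\qquad f^{-1}_*\mu^s_{fx}=e^{\varphi-P(\varphi)}\mu^s_x .
\end{equation}
Their main theorem says that the equilibrium state is unique, has conditionals equivalent to these families, and has product structure and the Gibbs property. They also prove the Bernoulli property, and treat the geometric potential $-\log J^u$. Climenhaga, Pesin and Zelerowicz \cite{CPZ} obtain the families and uniqueness when $f$ is transitive and $\varphi$ has the \emph{Bowen property}, which here means that $|S_n\varphi(x)-S_n\varphi(y)|$ is bounded, uniformly in $n$, for $x,y$ in a common center plaque.

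Points of a center plaque never approach each other, so the Bowen property is very restrictive: in general the difference above grows linearly. Our aim is to do without it.

\begin{definition}
A H\"older potential is \emph{tame} if there are Borel families $\mu^u,\mu^s$ satisfying \eqref{eq:conformal} for which the masses of the leafwise unit balls lie between two positive constants.
\end{definition}

\begin{theoremA}
Let $f$ be a transitive $C^2$ center isometry and $\varphi$ a tame potential.
\begin{enumerate}
\item There is a unique equilibrium state $\mm_\varphi$. It has full support, and its unstable and stable conditionals are equivalent to $\mu^u$ and $\mu^s$.
\item For every small $\ep>0$ there is $C>0$ such that for all $x\in M$ and $n\ge1$,
\[
C^{-1}\le\int_{D(x,\ep,n)}e^{nP(\varphi)-S_n\varphi}\,d\mm_\varphi\le C .
\]
\item If $f$ is topologically mixing, then $(f,\mm_\varphi)$ is a Kolmogorov system.
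\end{enumerate}
\end{theoremA}

The epilogue of \cite{CRH} asks whether the existence of both families implies uniqueness. Theorem A gives a positive answer for bounded families, hence for continuous ones of full support. For potentials with the Bowen property, item 2 is the usual Gibbs property.

The first question in \cite{CRH} asks for conditions under which conformal families exist. We characterize the existence of the pair under two more hypotheses on the map. Call a center isometry \emph{smooth} if $f$, the bundle $E^c$ and the invariant metric on $E^c$ are $C^\infty$. It is \emph{accessible} if any two points are joined by a path made of stable and unstable legs. On strong leaves consider
\[
\nu^u_n=e^{S_n(\varphi+\log J^u)}\,\Leb^u,\qquad \nu^s_n=e^{S_n(\varphi-\log J^s)\circ f^{-n}}\,\Leb^s .
\]
With $d^*$ the distance in the leaf, let $\chi(x,y)=\max\{0,2-d^*(x,y)\}$ and
\[
Z^*_n(x)=\int_{W^*(x)}\chi(x,y)\,d\nu^*_n(y),\qquad K_N(\varphi)=\max_{*=s,u}\ \max_{0\le n\le N}\ \frac{\sup Z^*_n}{\inf Z^*_n}.
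\]
We write $\|\cdot\|_\theta$ for the $\theta$-H\"older norm. A family of leaf measures is \emph{continuous} if the integral over a plaque of a continuous function supported in a foliation box depends continuously on the plaque.

\begin{theoremB}
Let $f$ be a smooth, transitive and accessible center isometry. Given $0<\theta\le1$ and $R>0$ there are $\delta>0$ and $N_0$ such that, for $\|\varphi\|_\theta\le R$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is tame.
\item There are continuous families $\mu^u,\mu^s$, positive on open sets, satisfying \eqref{eq:conformal}.
\item $\sup_NK_N(\varphi)<\infty$.
\item $K_N(\varphi)<N^\delta$ for a single $N\ge N_0$.
\end{enumerate}
In particular the tame potentials form an open subset of $C^\theta(M)$.
\end{theoremB}

Thus $K_N(\varphi)$ is either bounded or grows at least like a power of $N$.

\begin{theoremC}
Let $f$ be as in Theorem B, let $\varphi$ be tame, and let $\mu^u,\mu^s$ be the continuous families constructed in the proof of that theorem.
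\begin{enumerate}
\item Near each $x\in M$, the measure $\mm_\varphi$ has a density bounded above and below with respect to
\[
\int_{W^c_{loc}(x)}\int_{W^s_{loc}(p)}\mu^u_y|W^u_{loc}(y)\ d\mu^s_p(y)\,d\Leb^c(p).
\]
\item Correlations of H\"older functions decay faster than any power.
\item $(f,\mm_\varphi)$ is isomorphic to a Bernoulli shift.
\end{enumerate}
\end{theoremC}

\begin{corollaryA}
Let $f$ be as in Theorem B and let $\varphi_0$ be a H\"older potential with the Bowen property, for example the sum of a potential constant on center leaves and a multiple of $\log J^u$. Given $\theta$ and $R$ there is $\eta>0$ such that Theorems A and C apply to every $\varphi$ with $\|\varphi\|_\theta\le R$ and $\|\varphi-\varphi_0\|_\infty<\eta$.
\end{corollaryA}

One would like to have the corollary under the hypotheses of \cite{CRH}, with minimality in place of accessibility. That statement is false.

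\begin{theoremD}
There are a smooth center isometry of $\Tor^5$ with minimal stable and unstable foliations, and potentials $\varphi^{(i)}\to0$ in the $C^\infty$ topology, such that each $\varphi^{(i)}$ has more than one equilibrium state.
\end{theoremD}

\paragraph{Comparison with other works}
The closest results are those of \cite{CRH,CPZ} described above. For frame flows and related extensions, uniqueness is proved in \cite{SV,WW,Wu} for potentials constant on the fibers. Theorem A starts from the description of conditional measures in \cite{CRH}, which is based on \cite{LY}. What we add is a comparison of thin tubes along a dense orbit.

Theorems B and C rest on a quantitative form of accessibility, Theorem \ref{thm:poincare}. It is a weak Poincar\'e inequality in the sense of \cite{RW}. Dolgopyat \cite{Dolgopyat} derived rapid mixing of smooth observables from accessibility for compact group extensions. H\"older potentials require an inequality that loses only an arbitrarily small power of the scale, and smoothness enters at this point. Describing the non-integrability of $E^s\oplus E^u$ by polynomial approximation and normal forms is an idea of \cite{TZ,Katz,EPZ,BEFR}, and it also appears in Wu's proof of exponential mixing for frame flows \cite{Wu}. We use a normal form on a single leaf and carry it to all the others by semialgebraic geometry. No mixing rate is assumed. The group of holonomies goes back to Brin \cite{Brin}, and condition 4 of Theorem B is a finite size criterion in the spirit of \cite{DS}. Theorem D is an approximation construction in the style of \cite{AK}, with alternating resonances as in \cite{Yoccoz}.

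\paragraph{Systems verifying the hypotheses}
Anosov elements of $C^\infty$ actions of $\R^k$ are smooth center isometries. So are $C^\infty$ isometric extensions of Anosov diffeomorphisms, and time-one maps of frame flows in negative curvature. Theorems B and C apply to all of them that are transitive and accessible. Center leaves may be non-compact and of any dimension, and there is no pinching condition. We make no claim about potentials that are not tame.

\paragraph{Organization of the article}
Theorem A is proved in Section \ref{sec:unique}. Section \ref{sec:jets} studies the jets of stable manifolds along unstable leaves, and Section \ref{sec:poincare} uses this to prove the Poincar\'e inequality. Theorems B and C follow in Section \ref{sec:families}, and Corollary A in Section \ref{sec:final}. Theorem D is proved in an appendix that is independent of the rest.

\section{Conformal families determine the equilibrium state}\label{sec:unique}

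\noindent\textbf{Hypotheses of this section:} $f$ is a transitive $C^2$ center isometry and $\varphi$ is H\"older.

\subsection{Preliminaries}

Leaves of $W^{cs}$ are subfoliated by $W^c$ and $W^s$, and stable holonomies between center leaves are isometries. The same holds for $W^{cu}$; see \cite[Section 3]{CRH}. We write $W^*(x,r)$ for leafwise balls. After multiplying the metric by a large constant, local product structure holds at all the fixed scales used below. The letters $C,c$ denote positive constants that may change from line to line, and $A\asymp B$ means $C^{-1}\le A/B\le C$. Statements about $W^u$ have counterparts for $W^s$, obtained by passing to $f^{-1}$ and $\varphi\circ f^{-1}$.

Let $D_n(x,r)=f^{-n}W^u(f^nx,r)$. We call $D_n(x)=D_n(x,1)$ a \emph{disc of depth $n$}. Discs are connected, and the oscillation of $S_n\varphi$ on $D_n(x,r)$ is bounded independently of $n$. Taking a maximal separated set at time $n$, one covers any subset of an unstable leaf by discs of depth $n$ that are centered in it and have bounded overlap.

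\begin{lemma}\label{lem:cross}
For $\ep>0$ there is $n_1$ such that for all $x,x'$ one can find $y\in W^u(x,\ep)$ and $0\le j\le n_1$ with $f^jy\in W^{cs}(x',\ep)$.
\end{lemma}

\begin{proof}
Let $\ep'\ll\ep$. By transitivity and compactness there are $z$ and a bounded $j\ge0$ with $d(z,x),d(f^jz,x')<\ep'$. The point $z_1=W^{cs}_{loc}(z)\cap W^u_{loc}(x)$ satisfies $d(f^jz_1,x')\le C\ep'$. Take $f^jy=W^u_{loc}(f^jz_1)\cap W^{cs}_{loc}(x')$.
\end{proof}

\begin{lemma}\label{lem:pressure}
Suppose that $f^{-1}_*\mu^u_{fx}=e^{P'-\varphi}\mu^u_x$ for some $P'\in\R$, and that unit balls have mass $\asymp1$. Then $P'=P(\varphi)$, and for each fixed $r>0$
\begin{equation}\label{eq:leafgibbs}
\int_{D_n(x,r)}e^{nP'-S_n\varphi}\,d\mu^u_x=\mu^u_{f^nx}(W^u(f^nx,r))\asymp1 .
\end{equation}
\end{lemma}

\begin{proof}
A ball of radius $r$ contains a disc of bounded depth and is covered by boundedly many unit balls, which gives \eqref{eq:leafgibbs}. Hence the sum of $e^{S_n\varphi}$ over a maximal $(n,r)$-separated subset of a unit unstable ball is $\asymp e^{nP'}$, and $P'\le P(\varphi)$. Choose finitely many such balls whose union meets every $W^{cs}(x,r)$. The union of their separated sets is $(n,Cr)$-spanning in $M$, so $P(\varphi)\le P'$.
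\end{proof}

We use two facts from \cite[Section 4]{CRH}. First, $f$ is entropy expansive, so equilibrium states exist. The second is part of Theorem B there, with the densities computed in its proof.

\begin{theorem}[Carrasco and Rodriguez-Hertz]\label{thm:CRH}
Let $\mu^u$ be a Borel family, positive on open sets, that satisfies \eqref{eq:conformal}. Then the conditional measures of any equilibrium state on unstable plaques are proportional to $\Delta_x\,\mu^u_x$, where $\Delta_x(y)=\exp\sum_{i\ge1}\big(\varphi(f^{-i}y)-\varphi(f^{-i}x)\big)$.
\end{theorem}

\subsection{Proof of Theorem A}

Let $\varphi$ be tame with $P(\varphi)=0$, and let $\mm$ be an equilibrium state. Fix $n\ge0$. For $a,b\ge n$ define the distance
\[
d_{a,b}(x,y)=\max\Big\{\lambda^{-n}d(x,y),\ \max_{-a\le j\le b}d(f^jx,f^jy)\Big\},
\]
and denote its balls by $B_{a,b}(x,\ep)$. Constants below may depend on $\ep$, which is small, but not on $n,a,b$.

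Suppose that the orbits of $x,y$ stay close during $[-a,b]$. Join $x$ to $y$ by short center, stable and unstable legs, in this order. The iterates of this path join $f^jx$ to $f^jy$ in the same way, and the length $\ell^c$ of the center leg does not change. The other legs decay exponentially away from the times $-a$ and $b$. Therefore
\begin{equation}\label{eq:tube}
d_{a,b}(x,y)\asymp d(f^{-a}x,f^{-a}y)+d(f^bx,f^by)+\lambda^{-n}\ell^c .
\end{equation}
This has two consequences. First, $f^jB_{a,b}(x,\ep)\subset B_{a+j,b-j}(f^jx,C_0\ep)$ whenever $a+j,b-j\ge n$, with $C_0$ independent of $\ep$. Second, since $\ell^c\le Cd(x,y)$, a $d_{a,b}$-ball of radius $C\ep$ contains boundedly many $\ep$-separated points. Put
\[
\rho_{a,b}(x,\ep)=\int_{B_{a,b}(x,\ep)}\exp\Big(-\sum_{-a\le j<b}\varphi\circ f^j\Big)\,d\mm .
\]

\begin{lemma}\label{lem:tubes}
After enlarging $C_0$, for all $a,a',b,b'\ge n$ we have
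\[
\rho_{a,b}(x,\ep)\le C\rho_{a,b'}(x,C_0\ep)\qquad\text{and}\qquad\rho_{a,b}(x,\ep)\le C\rho_{a',b}(x,C_0\ep).
\]
\end{lemma}

\begin{proof}
Disintegrate $\mm$ on the unstable plaques of a box around $x$. Take a plaque that meets $B_{a,b}(x,\ep)$ and let $y$ be its intersection with $W^{cs}_{loc}(x)$. By the description above, the part of $B_{a,b}(x,\ep)$ in this plaque lies in $D_b(y,C\ep)$. Since $f$ does not expand center stable leaves, $D_{b'}(y,\ep)\subset B_{a,b'}(x,C_0\ep)$. On the plaque, $\log\Delta_y$ and $\sum_{-a\le j<0}\varphi\circ f^j$ have bounded oscillation. Theorem \ref{thm:CRH} and \eqref{eq:leafgibbs} give the first inequality plaque by plaque. The second is proved in the same way with $\mu^s$.
\end{proof}

Given $x,y\in M$, transitivity provides $z\in B_{n,n}(x,\ep)$ and $j\ge0$ with $f^jz\in B_{n,n}(y,\ep)$. We pass from $\rho_{n,n}(z,\cdot)$ to $\rho_{n,n+j}(z,\cdot)$ by the lemma, then to $\rho_{n+j,n}(f^jz,\cdot)$ by invariance of $\mm$, and then to $\rho_{n,n}(f^jz,\cdot)$ by the lemma again. The size of $j$ plays no role, and we get
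\[
\rho_{n,n}(x,\ep)\le C\rho_{n,n}(y,C_0'\ep)\qquad\text{for all }x,y\in M,
\]
with $C_0'$ independent of $\ep$. For $n=0$ this shows that $\mm$ has full support.

Let $w_n=\exp\sum_{-n\le j<n}\varphi\circ f^j$. Inside a $d_{n,n}$-ball center legs have length $O(\lambda^n)$, so $w_n$ is constant there up to a bounded factor. Hence
\[
\frac{\mm(B_{n,n}(x,\ep))}{w_n(x)}\le C\,\frac{\mm(B_{n,n}(y,C_0'\ep))}{w_n(y)} .
\]
Let $E$ be a maximal $\ep$-separated set for $d_{n,n}$, and $\Sigma_n=\sum_Ew_n$. The balls of radius $\ep$ around $E$ cover $M$, and those of radius $C_0'\ep$ have bounded overlap. Clearing denominators and summing over $y\in E$, or over $x\in E$, we obtain for every $x$
\[
C^{-1}\mm(B_{n,n}(x,\ep))\le w_n(x)/\Sigma_n\le C\,\mm(B_{n,n}(x,C_0'\ep)).
\]
The middle term does not involve $\mm$. So two equilibrium states satisfy $\mm_1(B_{n,n}(x,\ep))\le C\mm_2(B_{n,n}(x,C_0'\ep))$. The diameters of these balls tend to zero, and bounded overlap gives $\mm_1(K)\le C\mm_2(O)$ for every compact $K$ and open $O\supset K$. Thus $\mm_1\le C\mm_2$. There is therefore only one ergodic equilibrium state, and item 1 follows by ergodic decomposition.

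Item 2 is Lemma \ref{lem:tubes} with $n=a=0$, together with full support. For item 3 we use, as in \cite{CRH}, Ledrappier's theorem \cite{Ledrappier}: if $f$ is entropy expansive and $\varphi(x)+\varphi(y)$ has a unique equilibrium state for $f\times f$, then $(f,\mm_\varphi)$ is Kolmogorov. When $f$ is mixing, $f\times f$ is a transitive center isometry. The product families show that the potential is tame, so item 1 applies. \qed

\section{Jets along the invariant foliations}\label{sec:jets}

\noindent\textbf{Standing hypotheses until the appendix:} $f$ is a smooth transitive center isometry. We use a smooth adapted metric that extends the invariant metric of $E^c$.

\smallskip

The holonomy around a loop of stable and unstable legs is only a H\"older function of the legs. A H\"older function can look like a staircase, with typical increments missing whole ranges of sizes. The purpose of this section is to exclude this behavior.

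\subsection{Frames and jets}

Let $\tilde M$ be the bundle of orthonormal frames of $E^c$ and $\tilde f$ the lift of $f$. The Levi-Civita connection of the center leaves gives smooth vector fields $X_i$ on $\tilde M$, namely the standard horizontal and the fundamental vertical fields. They frame the preimage of $E^c$ and are preserved by $\tilde f$, which is again a center isometry. Its strong leaves project diffeomorphically onto those of $f$, and we keep the notation $W^s,W^u,D_n$ for them.

The time-one maps $\Phi^v$ of $\sum v_iX_i$ and the action of the orthogonal group commute with $\tilde f$, so they permute strong leaves. It follows that two frames over a strong leaf lie on one strong leaf of $\tilde f$ exactly when the derivative of the holonomy between their center leaves sends one to the other. Composing these symmetries with $\tilde f^j$, Lemma \ref{lem:cross} yields the following.

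\begin{enumerate}
\item[(T)] For each $\ep>0$ there is a $C^\infty$-compact set of diffeomorphisms $\Phi$ commuting with $\tilde f$ such that, for all $x,x'\in\tilde M$, one of them sends a point of $W^u(x,\ep)$ into $W^s(x',1)$.
\end{enumerate}

Fix $k\ge1$. Let $\hat M\to\tilde M$ be the bundle of $k$-jets of submanifolds of dimension $\dim E^s$, and let $\sigma(x)$ be the jet of $W^s(x)$ at $x$. A hat denotes the induced action on jets, so $\hat f\sigma=\sigma\tilde f$ and $\hat\Phi\sigma=\sigma\Phi$. Let $\hat W(x)$ be the restriction of $\hat M$ to $W^u(x)$, a smooth manifold of some dimension $d_1$.

At $\sigma(x)$, the derivative of $\hat f^{-n}$ along $\hat W(x)$ is block triangular. One diagonal block is $D\tilde f^{-n}|E^u$. The others act on homogeneous maps $A:E^s\to E^{cu}$ of degrees $1,\dots,k$ by $A\mapsto D\tilde f^{-n}\circ A\circ D\tilde f^n$. All of them contract exponentially. So $\hat f^{-n}$ contracts a neighborhood of $\sigma(x)$ in $\hat W(x)$ of uniform size. By the chain rule its derivatives of each order are bounded there, uniformly in $n$ and $x$. By the H\"older section theorem \cite{HPS}, $\sigma$ is H\"older.

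We fix finitely many smooth maps $\pi$ from open subsets of $\hat M$ to $\R^{d_1}$ with the following property. For each $x$ one of them is defined on a neighborhood of $\sigma(x)$ of uniform size, and restricts to a coordinate system, with uniform $C^\infty$ bounds, on all nearby plaques of $\hat W$. We call it a \emph{chart at $x$}. It also serves, with half the size, at all points near $x$.

\subsection{The dimension of the jet section}

A semialgebraic set has \emph{complexity} at most $Q$ if it is defined by at most $Q$ polynomials of degree at most $Q$. We use the following standard facts \cite{BCR,YC}, in which all bounds depend only on the complexities and the ambient dimension. Boolean operations, closures, projections and polynomial preimages keep the complexity bounded. A set can be partitioned, compatibly with given subsets, into boundedly many connected $C^1$ manifolds of bounded complexity. The frontier of a set has smaller dimension than the set. Two points of a connected subset of a unit ball are joined within it by a piecewise $C^1$ path of bounded length.

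Choose $x\in\tilde M$ and a large $q$ with $\tilde f^qx$ very near $x$. Brouwer's theorem, applied first on an unstable and then on a stable plaque, gives $p$ with $\tilde f^qp\in W^c_{loc}(p)$. Thus $p$ is fixed by $f_p=\Phi^v\tilde f^q$ for a small $v$. As $q$ is large, $f_p$ contracts stable leaves and $\hat f_p^{-1}$ contracts the plaques of $\hat W$ near $\sigma(\tilde M)$.

By Sternberg's theorem \cite{Sternberg,GK}, a $C^\infty$ contracting germ is $C^\infty$ conjugate to a polynomial automorphism whose iterates have bounded degree. So we may assume that in a chart $\zeta$ at $p$ the map $\hat f_p^{-1}|\hat W(p)$ is such an automorphism $\mathcal R$. Let $V$ be a small ball around $p$ in $W^u(p)$. Put $X=\zeta\sigma(V)$, let $Y_0$ be its Zariski closure, and let $d_0=\dim Y_0\ge1$.

\begin{lemma}\label{lem:periodic}
There is $\Lambda_1>1$ such that, for every $Q$ and all large $j$, the set $\zeta\sigma(f_p^{-j}V)=\mathcal R^jX$ is not contained in the $\Lambda_1^{-j}$-neighborhood of any semialgebraic set $Y$ of dimension less than $d_0$ and complexity at most $Q$.
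\end{lemma}

\begin{proof}
Let $\Lambda_1/2\geq 1$ be a Lipschitz constant of $\mathcal R^{-1}$ on the $1$-neighborhood of $X$. If the claim fails for $j$, then $X$ is within $2^{-j}$ of $\mathcal R^{-j}Y$, a set of complexity bounded independently of $j$. Choose $d_0$ coordinates that are algebraically independent on $X$. The projection of $\mathcal R^{-j}Y$ to them lies in the zero set of a polynomial of bounded degree with coefficients of norm one. This polynomial is $O(2^{-j})$ on $X$. If that happened for infinitely many $j$, a limit polynomial would contradict independence.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $S$ range over a $C^\infty$-bounded set of maps from a fixed ball around $0\in\R^{d_1}$ to $\R^{d_1}$. Given $L\ge1$, $A\ge4L$ and $Q$, there is $Q'$ such that the following holds for large $m$. Suppose $\|(DS)^{-1}\|\le e^{Lm}$, and let $Y$ be closed of complexity at most $Q$. Then there is a compact $Y'$ of complexity at most $Q'$, with $\dim Y'\le\dim Y$, such that whenever
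\[
|w|\le e^{-m/L},\qquad y\in Y,\qquad|S(w)-y|\le e^{-Am},
\]
there is $w'\in Y'$, depending continuously on $(w,y)$, with $|w'-w|\le8e^{(L-A)m}$.
\end{lemma}

\begin{proof}
On the closed ball $B$ of radius $2e^{-m/L}$, a Taylor polynomial $S_1$ of bounded degree is $e^{-Am}$-close to $S$ in the $C^1$ norm. There $\|(DS_1)^{-1}\|\le2e^{Lm}$ and $\|D^2S_1\|\le C$. Take $Y'=B\cap S_1^{-1}Y$, and solve $S_1(w')=y$ near $w$ by the contraction principle.
\end{proof}

The next proposition says that the jet section has dimension exactly $d_0$ over every disc.

\begin{proposition}\label{pro:dimension}
There is an integer $C_1=C_1(k)$ such that the following holds uniformly in $x\in\tilde M$, where $\pi$ is a chart at $x$.
\begin{enumerate}
\item[(a)] Given $A$ there is $Q$ such that, for large $m$, the map $\pi\sigma|D_m(x)$ is $e^{-Am}$-close to a continuous map $\sigma'$ with values in a compact semialgebraic set of dimension at most $d_0$ and complexity at most $Q$.
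\item[(b)] Given $Q$, for large $m$ and every $Y\subset\R^{d_1}$ of dimension less than $d_0$ and complexity at most $Q$, the disc $D_m(x)$ contains a disc of depth $C_1m$ on which $\dist(\pi\sigma,Y)\ge e^{-C_1m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $l$ be a large multiple of $m$. By (T) there is $y\in V$ near $p$ with $\Phi y\in W^s(\tilde f^{-l}x,1)$. The point $y'=\tilde f^l\Phi y$ is within $C\lambda^l$ of $x$. Hence there is a continuous map $h:D_m(x)\to W^u(y')$ that moves points by at most $Ce^{-cl}$. If $l/m$ is large enough, then $|\pi\sigma h-\pi\sigma|\le e^{-Am}/2$. Consider
\[
S=\zeta\circ\hat\Phi^{-1}\hat f^{-l}\circ\big(\pi|\hat W(y')\big)^{-1}.
\]
It has bounded derivatives, and $\|(DS)^{-1}\|\le e^{Cl}$. The points $w=\pi\sigma h(z)$ lie within $e^{-cm}$ of $\pi\sigma(y')$, and $S(w)\in X\subset Y_0$. Apply Lemma \ref{lem:pullback} to the pairs $(w,S(w))$, with a large value of its constant $A$, and set $\sigma'(z)=w'$.

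(b) We may take $Y$ closed. By (T) there is $y\in W^u(\tilde f^mx,1/4)$ with $\Phi y\in W^s(p,1)$. The point $y'=f_p^m\Phi y$ is exponentially close to $p$. So there is $h:V\to W^u(y')$ with $|\zeta\sigma h-\zeta\sigma|\le e^{-c_1m}$, for some $0<c_1<1$. Fix $\eta>0$ with $\Lambda_1^\eta<e^{c_1}$ and let $j=\lfloor\eta m\rfloor$. Put
\[
E=\tilde f^{-m}\Phi^{-1}f_p^{-m},\qquad S=\pi\circ\hat E\circ\big(\zeta|\hat W(y')\big)^{-1}.
\]
Lemma \ref{lem:pullback} applies to $S$ and the points $w=\zeta\sigma h(z)$, $z\in f_p^{-j}V$, with a constant $L$ that does not depend on $Q$. For these points $S(w)=\pi\sigma(Ehz)$ and $Ehz\in D_m(x,1/2)$.

If all the $S(w)$ were within $e^{-4Lm}$ of $Y$, then $\mathcal R^jX$ would be within $e^{-c_1m}+8e^{-3Lm}<\Lambda_1^{-j}$ of $Y'$. This contradicts Lemma \ref{lem:periodic}. So some $z_1\in D_m(x,1/2)$ has $\dist(\pi\sigma z_1,Y)>e^{-4Lm}$. Since $\sigma$ is H\"older, the disc $D_{C_1m}(z_1)$ works for $C_1$ large.
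\end{proof}

\subsection{Increments of prescribed size}

\begin{definition}\label{def:jetfamily}
Let $W=W^u(x,2r_0)\subset\tilde M$. A uniformly H\"older family of maps $v:W\to\R^r$ is a \emph{jet family} if for every $k$, all large $n$ and every $z_0\in W$ there is a map $\Psi$ with
\[
|v(z)-\Psi(\pi\sigma\tilde f^nz)|\le C\lambda^{kn}\qquad\text{for }z\in W\cap D_n(z_0,c).
\]
Here $\pi$ is a chart at $\tilde f^nz_0$, and $\Psi$ lies in a $C^\infty$-bounded set. This set and the constants depend only on $k$ and on the family.
\end{definition}

In the next statement $\|\cdot\|$ is a possibly very anisotropic norm. We find an increment of $v$ that is slightly larger than one in this norm, at points where a given function $\mathsf c$ is not much larger than its mean.

\begin{proposition}\label{pro:increments}
Fix a jet family and constants $c_*,C_*>0$ and $0<\kappa<1/10$. For every sufficiently small $\beta>0$ there are $\mu,\delta>0$ such that the following holds for large $T$. Suppose that:
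\begin{enumerate}
\item $\|\cdot\|\le e^T|\cdot|$ is a norm on $\R^r$, and $\xi$ is a linear form with $|\xi(\cdot)|\le\min\{|\cdot|,e^{-\kappa T}\|\cdot\|\}$;
\item $v$ belongs to the family, and the oscillation of $\xi\circ v$ on $W^u(x,r_0)$ is at least $c_*$;
\item $\nu$ is a probability on $W$ with $\nu(B')\ge e^{-C_*l-\delta T}\nu(B)$ for all discs $B'\subset B\subset W$ of depths $n+l$ and $n$, where $n\le n+l\le T^2$ and $W$ counts as a disc of depth zero.
\end{enumerate}
Then for every measurable $\mathsf c\ge0$ there are $z,z'\in W$ with $\mathsf c(z),\mathsf c(z')\le e^{(C_*+3)\kappa T}\int\mathsf c\,d\nu$ and
\[
|v(z)-v(z')|\le e^{-4\beta T},\qquad e^{\mu T}\le\|v(z)-v(z')\|\le e^{\beta T}.
\]
\end{proposition}

\begin{proof}
Let $\alpha$ be the H\"older exponent of the family and $\Lambda$ a Lipschitz constant of $f$. Choose $0<\eta<\kappa/4$ with $\Lambda^{-3\eta}>\max\{\lambda^{\alpha\kappa/2},e^{-\kappa/2}\}$, and then $k$ with $\lambda^{k\eta}<e^{-2}$. Let $C_1=C_1(k)$. We take $\beta$ small compared with $\eta$, put $\eta_1=\beta/(3C_1+3)$, and choose $\eta_2\ll\eta_1$ and finally $\delta\ll\eta_2$. Set
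\[
n_0=\lfloor\eta T\rfloor,\qquad l=\lfloor\eta_1T\rfloor,\qquad m=\lfloor\eta_2T\rfloor,\qquad\Theta=e^{(3C_1+2)l}.
\]
A subset of $\R^r$ is \emph{small} if its $\|\cdot\|$-diameter is at most $e^l\Theta$. A disc $B\subset W$ of depth $n$ is \emph{steep} if, for every $y\in\R^r$, every disc in $B$ of depth between $n$ and $n+2l$ contains a deeper disc, of depth at most $n+3C_1l$, on which $\|v-y\|\ge e^l$.

\smallskip
\noindent\textbf{Claim 1.} \emph{There is $Q$, independent of $T$, with the following property. To each disc $B\subset W$ of depth $n\ge2n_0$ one can attach $Q$ small sets, so that every disc in $B$ of depth $n+m$ contains a deeper disc, of depth at most $n+2C_1m$, which is steep or is mapped by $v$ into one of these sets.}

\smallskip
Use $\tilde f^{n-m}$ to identify $B$ with a disc of depth $m$, and measure depths in this picture. By Definition \ref{def:jetfamily}, Proposition \ref{pro:dimension}(a) and Taylor's formula, there are a compact set $Y_1$ of dimension at most $d_0$, a continuous $\sigma':B\to Y_1$ and a polynomial map $\mathsf p$ with
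\[
|\sigma'-\pi\sigma|\le e^{-2T},\qquad|v-\mathsf p\sigma'|\le Ce^{-2T}.
\]
In particular $\|v-\mathsf p\sigma'\|\le1$. The complexity of $Y_1$ and the degree of $\mathsf p$ are bounded independently of $T$, and $Y_1$ lies in a unit ball. Take coordinates on $\R^r$ in which $\|\cdot\|$ is comparable to the maximum norm, with constants depending only on $r$.

Partition $Y_1$ into boundedly many connected manifolds so that, on each piece $\Sigma$ of dimension $d_0$, each intrinsic gradient $|\nabla\mathsf p_i|$ is either everywhere at most $\Theta$ or everywhere larger. Let $Y$ be the closure of the union of the other pieces and of the frontiers of the pieces $\Sigma$. Then $\dim Y<d_0$, and a connected subset of $Y_1\setminus Y$ lies in a single $\Sigma$. By Proposition \ref{pro:dimension}(b), each disc of depth $2m$ in $B$ contains a disc $B_1$ of depth $2C_1m$ with $\sigma'(B_1)\cap Y=\emptyset$. Thus $\sigma'(B_1)$ lies in some $\Sigma$.

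If all gradients on $\Sigma$ are at most $\Theta$, the bound on lengths of paths shows that $\mathsf p(\Sigma)$ has diameter $O(\Theta)$. Its $1$-neighborhood is small and contains $v(B_1)$. These neighborhoods are the sets attached to $B$.

Otherwise $|\nabla\mathsf p_i|>\Theta$ on $\Sigma$ for some $i$. For $y\in\R^r$ the set $Y_y=Y\cup(\Sigma\cap\{\mathsf p_i=y_i\})$ has dimension less than $d_0$, and
\begin{equation}\label{eq:slope}
|\mathsf p_i(w)-y_i|\ge\Theta\dist(w,Y_y)\qquad\text{for }w\in\Sigma .
\end{equation}
Indeed, the gradient bound forces the minimum of $|\mathsf p_i-y_i|+\Theta|\cdot-w|$ over $\overline\Sigma$ to be attained on $Y_y$. Every disc in $B_1$ of depth between $2C_1m$ and $2C_1m+2l\le3l$ contains, by Proposition \ref{pro:dimension}(b), a disc of depth at most $3C_1l$ on which $\dist(\sigma',Y_y)\ge e^{-3C_1l}/2$. There \eqref{eq:slope} gives $\|v-y\|\ge ce^{2l}-1\ge e^l$. So $B_1$ is steep.

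\smallskip
\noindent\textbf{Claim 2.} \emph{There is a steep disc of depth between $2n_0$ and $\kappa T$.}

\smallskip
Suppose not. Call $D_{n+1}(z)$ the \emph{core} of $D_n(z)$. A curve of bounded length is covered by $C\Lambda^n$ discs of depth $n$. So some disc of depth $2n_0$ in $W$ has a core on which $\xi v$ oscillates by at least $\Lambda^{-3n_0}$.

Let $B\subset W$ have depth $n\in[2n_0,\kappa T/2]$. Let $\omega$ be the supremum of the oscillations of $\xi v$ on the discs of depth $n+m$ centered in its core. By Claim 1, the image of the core under $\xi v$ is covered by $Q$ intervals of length $2\omega+e^{-\kappa T/2}$. This image is an interval, so its length is at most $Q(2\omega+e^{-\kappa T/2})$.

Hence, while the oscillation on the core exceeds $2Qe^{-\kappa T/2}$, we can increase the depth by $m-1$ and lose at most a factor $5Q$ in this oscillation. A bounded number of steps leads to a disc of depth at least $\kappa T/2$ with oscillation at least $c\Lambda^{-3n_0}$. By the choice of $\eta$, this contradicts the H\"older bound $C\lambda^{\alpha\kappa T/2}$.

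\smallskip
We now build a nested sequence of discs, starting with the one in Claim 2. On it the mean of $\mathsf c$ is at most $e^{(C_*+1)\kappa T}\int\mathsf c\,d\nu$. Let $B$ be a steep disc of depth $n$. Cover its core, with bounded overlap, by discs of depth $n+l$. On one of them, $B'$, the mean of $\mathsf c$ is at most $Ce^{\delta T}$ times its mean on $B$. Claim 1 applied to $B'$ gives a disc $B_1\subset B'$ of depth at most $n+l+2C_1m\le n+2l$ which is steep or has small image. From $B$ to $B_1$ the mean grows by at most $Ce^{2\delta T+2C_*C_1m}$. If $B_1$ is steep we repeat.

For a large constant $C_2$, discs of depth at least $C_2T$ have images of $\|\cdot\|$-diameter at most one, so they are not steep. The process therefore stops after at most $C_2T/l+1$ rounds. By the choice of $\eta_2$ and $\delta$, the mean has grown by at most $e^{\kappa T}$.

At the end $v(B_1)$ is small and $B$ is steep. Take $z\in B_1$ where $\mathsf c$ is at most its mean. Steepness with $y=v(z)$ gives a disc in $B_1$ on which $\|v-v(z)\|\ge e^l$, and passing to it multiplies the mean by at most $e^{\kappa T}$. Take $z'$ in it where $\mathsf c$ is at most the mean. Then
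\[
e^l\le\|v(z)-v(z')\|\le e^l\Theta\le e^{\beta T},\qquad|v(z)-v(z')|\le C\lambda^{2\alpha n_0}\le e^{-4\beta T}.
\]
This proves the proposition with $\mu=\eta_1/2$.
\end{proof}

\section{A Poincar\'e inequality for accessible center isometries}\label{sec:poincare}

\noindent\textbf{Hypotheses of this section and the next:} $f$ is also accessible, and $\|\varphi\|_\theta\le R$. Decreasing $\theta$, we assume that $J^s,J^u$ are $\theta$-H\"older.

\subsection{Approximate equilibrium states}\label{sub:approx}

The strong foliations have H\"older holonomies \cite{PSW}. They are absolutely continuous, in $M$ and inside the leaves of $W^{cs},W^{cu}$, with H\"older Jacobians given by the usual products \cite{Pesin}. A center stable holonomy between unstable balls is the quotient, by the smooth center foliation, of a stable holonomy that is isometric on center plaques. So it is absolutely continuous as well. Its Jacobian is $\exp O(\rho^\alpha)$, for some $\alpha>0$, when the balls are at distance $\rho$.

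Let $\mathrm{vol}$ be the product of the volume elements of $E^s,E^c,E^u$. The Jacobian of $f$ for it is $J^sJ^u$. Define probabilities
\[
\mm_{a,b}=\mathrm{const}\cdot\exp\Big(S_a(\varphi-\log J^s)\circ f^{-a}+S_b(\varphi+\log J^u)\Big)\,\mathrm{vol}.
\]
They satisfy $f_*\mm_{a,b}=\mm_{a+1,b-1}$.

Fix $N$, let $K=K_N(\varphi)$, and take $a,b\le N$. We write $A\lesssim B$ for $A\le(CK)^CB$, and $A\approx B$ if also $B\lesssim A$. Put $z^*_n=\sup Z^*_n$ and $\bar\nu^*_n=\nu^*_n/z^*_n$, and note that $z^*_{n+1}\asymp z^*_n$. We need three estimates.

First, $\nu^u_b=e^{S_n\varphi}f^{-n}_*\nu^u_{b-n}$. Arguing as for \eqref{eq:leafgibbs}, for fixed $r$ and $n\le b$ we get
\begin{equation}\label{eq:mass}
\bar\nu^u_b(D_n(x,r))\approx e^{S_n\varphi(x)}z^u_{b-n}/z^u_b .
\end{equation}

Second, say that a center stable holonomy $h$ between unstable balls has \emph{center displacement} at most $\ep$ if each $hy$ lies in $W^s(y',1)$ for some $y'\in W^c(y,\ep)$. Let $\tau\le b$, and let $F_1,F_2\ge0$ satisfy $F_1(y)\le F_2(y')$ whenever $y'\in W^u(hy,C\lambda^\tau)$. Then
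\begin{equation}\label{eq:hol}
\int F_1\,d\bar\nu^u_b\lesssim e^{C\ep^\theta\tau}\int F_2\,d\bar\nu^u_b ,
\end{equation}
where the second integral is over the $C\lambda^\tau$-neighborhood of the image of $h$. To see this, cover the domain by discs $D_\tau(y_i)$ with bounded overlap. The discs $D_\tau(hy_i)$ also have bounded overlap, and \eqref{eq:mass} compares their masses.

Third, the factor of the density of $\mm_{a,b}$ that involves the past has bounded distortion on unstable plaques. By absolute continuity and \eqref{eq:mass}, on the box around any point $x$,
\begin{equation}\label{eq:product}
\mm_{a,b}\approx\int_{W^c_{loc}(x)}\int_{W^s_{loc}(p)}\bar\nu^u_b|W^u_{loc}(y)\ d\bar\nu^s_a(y)\,dp .
\end{equation}
The same holds with the two strong foliations interchanged. Define
\[
\mathcal E^u(g)=\int_M\int_{W^u(x,1)}|g(x)-g(y)|^2\,d\bar\nu^u_b(y)\,d\mm_{a,b}(x),
\]
define $\mathcal E^s$ in the same way with $\bar\nu^s_a$, and let $\mathcal E=\mathcal E^u+\mathcal E^s$.

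\begin{theorem}\label{thm:poincare}
Given $\theta,R$ and $\kappa>0$, there are $\delta,t_0>0$ such that the following holds. If $t\ge t_0$, $t^3\le a,b\le N$, $K_N(\varphi)\le e^{\delta t}$ and $\|g\|_\theta\le e^t$, then
\[
\Var_{\mm_{a,b}}(g)\le e^{\kappa t}\big(\mathcal E(g)+e^{-2t}\big).
\]
\end{theorem}

The rest of the section proves this. Write $\mathsf E=\mathcal E(g)+e^{-2t}$. It suffices to obtain the factor $e^{C\kappa t}$, for small $\kappa$, with $C$ depending only on $f,\theta,R$. The number $\delta$ is chosen last, so that all powers of $K$ are absorbed.

\subsection{Families of paths}

Fix $x_0\in M$ and a small $\ep>0$. A \emph{route} is a sequence $x_0,\dots,x_q$, with $q\ge6$ even, such that $x_i\in W^s(x_{i-1},1/10)$ for odd $i$ and $x_i\in W^u(x_{i-1},1/10)$ for even $i$. By accessibility every point is the end of a route.

We deform a route with parameters $w_0,\dots,w_{q+1}$. The point $w_i$ ranges over a small ball centered at $x_{i-1}$, where $x_{-1}=x_0$. This ball is unstable for odd $i$ and stable for even $i$. Let $P_i$ be the plaque through $w_i$ of $W^{cs}$ for odd $i$, and of $W^{cu}$ for even $i$. Then $L_i=P_i\cap P_{i+1}$ is a center plaque near $x_i$, and the strong holonomy inside $P_i$ maps $L_{i-1}$ isometrically to $L_i$. Let $\Gamma_w:L_0\to L_q$ be the composition of these $q$ legs. Let $\iota:W^c_{loc}(x_0)\to L_0$ be the stable holonomy to $W^c(w_0)$ followed by the unstable holonomy in $P_0$.

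A \emph{closed} route is one with $x_q\in W^c(x_0,\ep)$ for which we impose $w_q=w_0$ and $w_{q+1}=w_1$. Then $\gamma(w)=\iota^{-1}\Gamma_w\iota$ is a local isometry of $W^c(x_0)$. We call $w_2,\dots,w_{q-1}$ the \emph{inner} parameters.

Each parameter ball carries the normalized restriction of $\nu^u_b$ or $\nu^s_a$, and $dw$ is the product probability. The balls are always taken small in terms of the route and $\ep$.

\begin{lemma}\label{lem:paths}
For every route,
\[
\iint_{W^c(x_0,8\ep)}|g(\Gamma_w\iota p)-g(\iota p)|^2\,dp\,dw\lesssim e^{C\ep^\theta t}\,\mathsf E .
\]
If the route is not closed, $x_q$ has a neighborhood $O$ such that for every $\bar u\in\R$
\[
\int_O|g-\bar u|^2\,d\mm_{a,b}\lesssim e^{C\ep^\theta t}\Big(\iint_{W^c(x_0,\ep)}|g(\Gamma_w\iota p)-\bar u|^2\,dp\,dw+e^{-2t}\Big).
\]
The constant in the exponent depends neither on the route nor on $\ep$. The set $O$ is not affected by shrinking the balls of $w_0,w_1$.
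\end{lemma}

\begin{proof}
Let $\tau$ be a large fixed multiple of $t$, so that moving a point by $C\lambda^\tau$ and applying a holonomy changes $g$ by at most $e^{-t}$.

For the first inequality it is enough to treat one leg, say the $i$-th with $i$ even. For $p\in W^c(x_{i-1},10\ep)$ let $y=W^s_{loc}(p)\cap P_i$ and $y^\pm=W^u_{loc}(y)\cap P_{i\pm1}$. For fixed $w$, the map $p\mapsto y^-$ is an isometry onto a part of $L_{i-1}$ that contains the image of $W^c(x_0,8\ep)$, and the leg sends $y^-$ to $y^+$. For fixed $p$ and $w_i$, the maps $w_{i\pm1}\mapsto y^\pm$ are holonomies with center displacement $O(\ep)$. Two applications of \eqref{eq:hol} give, for every $y'\in W^s(y,C\lambda^\tau)$,
\[
\iint|g(y^+)-g(y^-)|^2\,dw_{i-1}dw_{i+1}\lesssim e^{C\ep^\theta t}\Big(\iint_{W^u(y',1/2)^2}|g(z)-g(z')|^2\,d\bar\nu^u_b\,d\bar\nu^u_b+e^{-2t}\Big).
\]
Now apply the stable version of \eqref{eq:hol} to $w_i\mapsto y$, integrate in $p$, and use \eqref{eq:product}.

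For the second inequality use the same coordinates with $i=q$. Write the left side by \eqref{eq:product}, and apply \eqref{eq:hol} to the inverses of $w_{q+1}\mapsto y^+$ and $w_q\mapsto y$. For each $w$, the set $\Gamma_w\iota W^c(x_0,\ep)$ contains the points $y^+$ with $p\in W^c(x_{q-1},\ep/2)$.
\end{proof}

From now on $\ep$ is fixed so that $C\ep^\theta\le\kappa$ in this lemma.

\subsection{The holonomy group}

Let $\X$ be the universal cover of $W^c(x_0)$, with a base point $o$ over $x_0$. Accessibility makes $\X$ locally homogeneous. Since it is complete and simply connected, it is homogeneous and its local isometries extend to global ones \cite{Singer}.

Let $\mathcal H$ be the set of isometries $\gamma$ such that, for some frame $e$ of $\X$, the images of $e$ and $\gamma e$ in $\tilde M$ are joined by stable and unstable legs. The same then holds for every frame, because the maps $\Phi^v$ and the orthogonal group commute with $\gamma$ and permute strong leaves. So $\mathcal H$ is a group. It contains all the $\gamma(w)$, and it is transitive on $\X$.

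Let $H$ be its closure, a Lie group with identity component $H^0$ and Lie algebra $\fh$. Let $\mathfrak k\subset\fh$ be the isotropy algebra of $o$. Fix a Euclidean norm $|\cdot|$ on $\fh$. Let $\mathcal A$ be the linear span of $\Ad(H^0)$. It is an algebra containing $\operatorname{ad}\fh$, and we write $\mathcal A_1$ for its unit ball in the operator norm. Let $U$ be the exponential of a small ball in $\fh$, whose elements move $o$ by less than $\ep$. Each element of $\mathcal H\cap U$ is the holonomy of a closed route.

\begin{lemma}\label{lem:routes}
There are $c_*>0$ and finitely many closed routes, with $\gamma(w)\in U$ for all parameters, having the following properties.
\begin{enumerate}
\item For any parameters, the operators $\Ad\gamma(w)$ of the first $\dim\mathcal A$ routes form a basis of $\mathcal A$ with uniformly bounded dual basis.
\item Let $\xi_0\in\fh^*$ be a unit form vanishing on $\mathfrak k$. There are $\mathsf a\in\mathcal A_1$, a route, an inner index $i$, and a non-empty open set of values of the other inner parameters, all taken from a finite list, such that the following holds. For these values and all $w_0,w_1$, the function $\xi_0(\mathsf a\log\gamma(w))$ oscillates by at least $c_*$ as $w_i$ ranges over the ball of half the radius.
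\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity $\Ad(U)$ spans $\mathcal A$, and $\mathcal H\cap U$ is dense in $U$. This gives item 1.

For item 2, fix parameter balls for all closed routes with holonomy in $U$. Let $\mathfrak n$ be the $\mathcal A$-module generated by the differences $\log\gamma(w)-\log\gamma(w')$ for a common route, with $w_0=w_1=w_0'=w_1'=x_0$ and inner parameters in the half balls. It is an ideal. Let $H_{\mathfrak n}$ be the corresponding connected subgroup.

A closed route near a given one, with the same number of legs, is one of these deformations. So its holonomy lies in the same coset of $H_{\mathfrak n}$. The space of routes is separable, hence $\mathcal H\cap U$ lies in countably many cosets, and so does $\mathcal H$. Thus $\X$ is a countable union of copies of the orbit $H_{\mathfrak n}o$, which must have full dimension. It follows that $\mathfrak n+\mathfrak k=\fh$ and that $H^0$ is transitive.

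Therefore $\xi_0$ does not vanish on $\mathfrak n$, and some $\xi_0(\mathsf a\log\gamma)$ is non-constant in one inner variable. This persists for nearby forms and parameters. Use compactness of the unit sphere, and shrink the balls of $w_0,w_1$.
\end{proof}

\begin{lemma}\label{lem:jetfamily}
For a closed route as above and an odd inner index $i$, the maps $w_i\mapsto\log\gamma(w)$, indexed by the other parameters, form a jet family. For even $i$ the same holds with $f^{-1}$ in place of $f$.
\end{lemma}

\begin{proof}
Lift the ball of $w_i$ to an unstable ball $W\subset\tilde M$, and let $z_0,z\in W$. Let $z_0^\pm$ be the point of $W^s_{loc}(z_0)$ over $P_{i\pm1}$. Define the small vectors $v^\pm(z)$ by
\begin{equation}\label{eq:vpm}
W^s_{loc}(z)\cap\Phi^{v^\pm(z)}W^u_{loc}(z_0^\pm)\ne\emptyset .
\end{equation}
They are H\"older in $z$. Let $\gamma^\pm(z)$ be the holonomy of the quadrilateral that goes from the center plaque of $z_0$ to that of $z$, then to $P_{i\pm1}$, then to the center plaque of $z_0^\pm$, and back. It sends the frame $z_0$ to $\Phi^{v^\pm(z)}z_0$, and
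\[
\gamma(w)=\gamma_1\,\gamma^+(z)\,\gamma^-(z)^{-1}\gamma_2
\]
with $\gamma_1,\gamma_2$ independent of $z$. The isometry group of $\X$ embeds as a closed submanifold of its frame bundle. Hence $\log\gamma(w)$ is a smooth function of $(v^+,v^-)$, with uniform bounds.

Condition \eqref{eq:vpm} is preserved by $\tilde f^n$, with the same $v^\pm$. If $z\in D_n(z_0,c)$, then at time $n$ the vector $v^\pm(z)$ is a smooth coordinate of the intersection of $W^s(\tilde f^nz)$ with the center unstable plaque of $\tilde f^nz_0^\pm$. This intersection is transverse and lies within $C\lambda^n$ of $\tilde f^nz$. Replacing $W^s(\tilde f^nz)$ by its Taylor polynomial of degree $k$ moves it by $O(\lambda^{kn})$. By the implicit function theorem the new intersection is a smooth function of $\sigma(\tilde f^nz)$, with bounds independent of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poincare}}

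Add to the routes of Lemma \ref{lem:routes} finitely many routes, not closed, whose neighborhoods $O$ cover $M$. Use common balls for $w_0,w_1$. By Chebyshev's inequality we can fix $w_0,w_1$ so that, for all these routes, the first integral of Lemma \ref{lem:paths} over the remaining parameters is at most $e^{2\kappa t}\mathsf E$. Put $u=g\circ\iota$, a function near $o\in\X$, and
\[
[\gamma]_r=\|u\circ\gamma-u\|_{L^2(B(o,r))}.
\]
Isometries preserve volume, so
\begin{equation}\label{eq:subadd}
[\gamma\gamma']_r\le[\gamma]_{r+d(o,\gamma'o)}+[\gamma']_r,\qquad[\gamma^{-1}]_r\le[\gamma]_{r+d(o,\gamma o)} .
\end{equation}
From the first routes choose holonomies $h_i$ with $[h_i]_{8\ep}^2\le e^{2\kappa t}\mathsf E$ such that the $\Ad h_i$ form a basis of $\mathcal A$.

\smallskip
\noindent\textbf{Step 1: a growing sequence of convex bodies.} Let $T=3t/\theta$. Choose $\beta<\kappa$ and $\mu$ that serve in Proposition \ref{pro:increments} for all our jet families. Its hypothesis on the measure follows from \eqref{eq:mass}, with $C_*$ depending only on $f$ and $R$.

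We build symmetric convex bodies $\fb_j\subset\fh$ with $\mathcal A_1\fb_j\subset\fb_j$, starting with the ball $\fb_0$ of radius $e^{-T}$. The norm $\|\cdot\|_j$ with unit ball $\fb_j$ then satisfies
\begin{equation}\label{eq:bracket}
\|\operatorname{ad}(X)Y\|_j\le C|X|\,\|Y\|_j .
\end{equation}
Suppose that some unit form $\xi_0$ vanishing on $\mathfrak k$ is at most $e^{-\kappa T}$ on $\fb_j$. Take $\mathsf a$, the route and the index $i$ from Lemma \ref{lem:routes}. Choose the other inner parameters in the given open set so that $\mathsf c(w_i)=[\gamma(w)]^2_{8\ep}$ has mean at most $e^{3\kappa t}\mathsf E$. Proposition \ref{pro:increments} applies with $\xi=\xi_0\circ\mathsf a$ and gives two holonomies $\gamma,\gamma'$.

Let $Y_j=\log(\gamma^{-1}\gamma')$. Since $U$ is small, \eqref{eq:bracket} and the Baker--Campbell--Hausdorff formula show that $\|Y_j\|_j$ is within a factor two of $\|\log\gamma'-\log\gamma\|_j$. Together with \eqref{eq:subadd} this gives
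\begin{equation}\label{eq:Yj}
|Y_j|\le Ce^{-4\beta T},\qquad\tfrac12e^{\mu T}\le\|Y_j\|_j\le2e^{\beta T},\qquad\big[\exp(\Ad(h_i)Y_j)\big]^2_{4\ep}\le e^{C\kappa t}\mathsf E .
\end{equation}
Set $\fb_{j+1}=\fb_j+\mathcal A_1Y_j$. Its volume is at least $ce^{\mu T}$ times that of $\fb_j$. So the construction stops after a number of steps that is bounded independently of $t$. Let $\fb$ be the last body. By duality, the values at $o$ of the Killing fields in $\fb$ fill a ball of radius $ce^{-\kappa T}$ in $T_o\X$.

\smallskip
\noindent\textbf{Step 2: $u$ is almost invariant under $\exp\fb$.} We claim that for every $j$ and every constant $L$ there is a constant $L'$ such that, for large $t$,
\[
[\exp X]_{3\ep}\le L'e^{\beta T}e^{C\kappa t}\mathsf E^{1/2}\qquad\text{for }X\in Le^{\beta T}\fb_j ,
\]
with $C$ as in \eqref{eq:Yj}. For $j=0$ this follows from $\|g\|_\theta\le e^t$ and the choice of $T$.

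For the inductive step let $X\in Le^{\beta T}\fb_{j+1}$. Write $X=X_0+\sum s_iY^i$, where $Y^i=\Ad(h_i)Y_j$, $X_0\in Le^{\beta T}\fb_j$ and $s_i=O(e^{\beta T})$. Let $n_i$ be the integer part of $s_i$, and define $X'$ by
\[
\exp X=\Big(\prod_i\exp(Y^i)^{n_i}\Big)\exp X' .
\]
The vectors $X$ and $n_iY^i$ have Euclidean norm $O(e^{-3\beta T})$ and $\|\cdot\|_j$-norm $O(e^{2\beta T})$. By \eqref{eq:bracket}, $X'$ differs from $X_0+\sum(s_i-n_i)Y^i$ by $O(e^{-\beta T})$ in the norm $\|\cdot\|_j$. Hence $\|X'\|_j=O(e^{\beta T})$, and the inductive hypothesis applies to $X'$. All partial products are close to the identity, so \eqref{eq:subadd} gives
\[
[\exp X]_{3\ep}\le\sum_i|n_i|\,[\exp Y^i]_{4\ep}+[\exp X']_{3\ep}.
\]
This proves the claim. The losses at successive steps add up instead of multiplying, and we conclude that $[\exp X]^2_{3\ep}\le e^{C\kappa t}\mathsf E$ for all $X\in\fb$.

\smallskip
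\noindent\textbf{Step 3: $g$ is almost constant.} Let $p\in B(o,2\ep)$. The group $H^0$ is transitive and $\fb$ is $\mathcal A_1$-invariant, so the values of $\fb$ at $p$ also fill a ball of radius $ce^{-\kappa T}$. There is then a linear map $s\mapsto X_s$ from $T_p\X$ to $\fh$ with $X_s(p)=s$, $|X_s|\le Ce^{\kappa T}|s|$, and $X_s\in\fb$ for $|s|\le ce^{-\kappa T}$.

Put $\rho=e^{-3\kappa T}$. For $p'\in B(p,\rho)$ and $|s|\le3\rho$, the derivative of $s\mapsto\exp(X_s)p'$ is $\mathrm{id}+O(e^{-\kappa T})$ in normal coordinates. So this map is a nearly isometric embedding whose image contains $B(p,\rho)$. Averaging Step 2 over $s$ shows that $u$ is within $e^{C\kappa t}\mathsf E^{1/2}$ of a constant in $L^2(B(p,\rho))$.

Cover $B(o,\ep)$ by a chain of $\rho^{-C}$ such balls, consecutive ones overlapping in a definite proportion. We obtain a constant $\bar u$ with $\|u-\bar u\|^2_{L^2(B(o,\ep))}\le e^{C\kappa t}\mathsf E$. By the choice of $w_0,w_1$, the same bound holds for $g\circ\Gamma_w\iota-\bar u$, on average over the other parameters, on each of the covering routes. The proof of the second inequality of Lemma \ref{lem:paths} integrates only in $w_q,w_{q+1}$, so it holds with $w_0,w_1$ fixed. It gives $\int_M|g-\bar u|^2d\mm_{a,b}\le e^{C\kappa t}\mathsf E$. \qed

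\section{Conformal families and the Bernoulli property}\label{sec:families}

\subsection{Equidistribution of unstable plaques}

A \emph{test function} is a function $\psi$ on an unstable leaf, supported in a ball of radius $2$, with $\|\psi\|_\theta\le1$.

\begin{proposition}\label{pro:equi}
Given $\theta,R,A$ there are $\delta>0$ and $N_0$ such that the following holds. Let $N\ge N_0$, $K_N(\varphi)\le N^\delta$ and $N^{1/3}\le n\le N$. Let $F$ be continuous with $|F|\le1$, and $\theta$-H\"older with constant one along center stable plaques. Then for every test function $\psi$,
\[
\Big|\int\psi\,(F\circ f^n-\bar F)\,d\bar\nu^u_N\Big|\le N^{-A},\qquad\text{where }\bar F=\int F\,d\mm_{n,N-n}.
\]
\end{proposition}

\begin{proof}
We may assume $\bar F=0$. Write $\mm_j=\mm_{j,N-j}$. Its conditional measure on $W^u(z)$ is proportional to $\omega_j(z,\cdot)\,\nu^u_{N-j}$, where
\[
\omega_j(z,y)=\prod_{1\le i\le j}\frac{e^{\varphi(f^{-i}y)}}{e^{\varphi(f^{-i}z)}}\ \prod_{i>j}\frac{J^s(f^{-i}y)}{J^s(f^{-i}z)} .
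\]
These functions are defined on every leaf. For $y$ at bounded distance from $z$ they are H\"older in both variables, uniformly in $j$. Let $\bar\chi(y,z)=\chi(y,z)/\int\chi(y,\cdot)\,d\Leb^u$, and for $j\le n$ define
\[
G_j(z)=\frac{\int\bar\chi(y,z)\,\omega_j(z,y)\,F(f^{n-j}y)\,d\nu^u_{N-j}(y)}{\int\bar\chi(y,z)\,\omega_j(z,y)\,d\nu^u_{N-j}(y)},\qquad g_j(y)=\int\bar\chi(y,z)\,G_j(z)\,d\Leb^u(z).
\]
Under the center stable holonomy between plaques at distance $\rho$, the integrands change by $O(\rho^{\theta'})$ and the measure $\nu^u_{N-j}$ changes by a factor $\exp O(N\rho^{\theta'})$, for some $0<\theta'\le\theta$. Hence $\|g_j\|_{\theta'}\lesssim N$, and $\|g_j\|_{\theta'}\le N^2$ if $\delta$ is small.

Let $x$ be a random point with law $\mm_0$. Given $x$, choose points $z_j$ independently, with laws $\bar\chi(f^jx,\cdot)\Leb^u$. Put $\mathsf F=F(f^nx)$ and $\mathsf G_j=G_j(z_j)$. Bayes' formula gives $\mathsf G_j=\mathbb E[\mathsf F\,|\,z_j]$, and by definition $g_j(f^jx)=\mathbb E[\mathsf G_j\,|\,x]$. Let $V_j=\mathbb E\mathsf G_j^2$ and $\tau=\lceil\log^2N\rceil$. We write $o$ for quantities that decay faster than any power of $N$.

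We have $g_j(f^jx)=g_j(f^{-\tau}z_{j+\tau})+o$, and $\mathsf F-\mathsf G_{j+\tau}$ is orthogonal to all functions of $z_{j+\tau}$. By conditional independence, $\mathbb E[\mathsf G_j(\mathsf F-\mathsf G_{j+\tau})]=o$. Therefore
\begin{equation}\label{eq:martingale}
\mathbb E[\mathsf G_j\mathsf G_{j+\tau}]=V_j+o,\qquad\mathbb E|\mathsf G_{j+\tau}-\mathsf G_j|^2=V_{j+\tau}-V_j+o .
\end{equation}
The first identity gives $V_{j-\tau}=\mathbb E[\mathsf G_{j-\tau}\,g_j(f^jx)]+o$, so that $V_{j-\tau}\le\Var_{\mm_j}(g_j)+o$. By the second, the functions $g^\pm=g_{j\pm\tau}\circ f^{\pm\tau}$ satisfy
\[
\|g_j-g^\pm\|^2_{L^2(\mm_j)}\le V_{j+\tau}-V_{j-\tau}+o .
\]
Now $g^-$ is constant up to $o$ on unit unstable balls, and $g^+$ on unit stable balls. By \eqref{eq:product}, both marginals of the measures that define $\mathcal E$ are $\lesssim\mm_j$. Thus $\mathcal E(g_j)\lesssim V_{j+\tau}-V_{j-\tau}+o$.

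Let $A'$ be large. Apply Theorem \ref{thm:poincare} with exponent $\theta'$, $t=A'\log N$ and $\kappa=1/(20A')$. For $n/3\le j\le2n/3$ it gives $V_{j-\tau}\le N^{1/10}(V_{j+\tau}-V_{j-\tau}+2N^{-2A'})$. Hence
\[
V_{j-\tau}\le\big(1-\tfrac12N^{-1/10}\big)V_{j+\tau}+2N^{-2A'} .
\]
This can be iterated at least $N^{1/4}$ times, so $\int g_j^2\,d\mm_j\le V_j\le N^{-A'}$ for some $j\ge n/3$. By \eqref{eq:mass} and \eqref{eq:product}, a ball whose radius $r$ is a negative power of $N$ has $\mm_j$-measure $\gtrsim r^C$, with $C$ independent of $A'$. Together with the H\"older bound this gives $\sup|g_j|\le N^{-A-1}$ when $A'$ is large.

Finally, let $\psi$ be supported in $W^u(z,2)$, and put $\psi_1=(\psi/\omega_0(z,\cdot))\circ f^{-j}$. The Markov operator that takes $F\circ f^{n-j}$ to $g_j$ acts on each leaf. On $W^u(f^jz)$ it is self-adjoint for $f^j_*(\omega_0\bar\nu^u_N)$, which is proportional to $\omega_j\nu^u_{N-j}$. It changes $\psi_1$ by a function of size $o$ supported in $f^jW^u(z,3)$. So
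\[
\int\psi\,F\circ f^n\,d\bar\nu^u_N=\int\psi\,g_j\circ f^j\,d\bar\nu^u_N+o,
\]
and the proposition follows.
\end{proof}

\subsection{Proof of Theorem B}

The implication $2\Rightarrow1$ holds by compactness, and $3\Rightarrow4$ is trivial. If $\varphi$ is tame, then $\nu^u_n(D_n(x))\asymp e^{S_n\varphi(x)}\asymp e^{nP(\varphi)}\mu^u(D_n(x))$. Covering by discs of depth $n$ gives $Z^u_n\asymp e^{nP(\varphi)}$, and likewise for $Z^s_n$. This is $1\Rightarrow3$.

$4\Rightarrow3$. Take $\delta<1$ and $N_0$ from Proposition \ref{pro:equi} with $A=4$, for both $f$ and $f^{-1}$. We have $\nu^u_{N+1}=(e^\varphi J^u)\circ f^N\cdot\nu^u_N$. If $K_N\le N^\delta$, the proposition with $n=N$ gives a number $c_N\asymp1$ such that
\begin{equation}\label{eq:step}
\nu^u_{N+1}(\psi)=c_N\,\nu^u_N(\psi)+O(N^{-A}z^u_N)
\end{equation}
for all test functions. Apply this to multiples of $\chi(x,\cdot)$, and argue in the same way on stable leaves. After increasing $N_0$ we get
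\[
K_{N+1}\le(1+N^{-2})K_N\le(N+1)^\delta .
\]
So the argument can be repeated for all larger $N$, and $K_N$ is bounded.

$3\Rightarrow2$. Now \eqref{eq:step} holds for every $A$ and all large $N$. Let $\mu_N=\nu^u_N/Z^u_N(x_0)$. Then $\mu_{N+1}(\psi)-\mu_N(\psi)=O(N^{-A})$, uniformly over test functions. Hence $\mu_N$ converges to a continuous family $\mu^u$, and for every $A$
\begin{equation}\label{eq:rate}
\mu_N(\psi)=\mu^u(\psi)+O(N^{-A}).
\end{equation}
By \eqref{eq:mass}, unit balls have $\mu^u$-mass $\asymp1$. We have $e^\varphi f^{-1}_*\mu_N=r_N\mu_{N+1}$ with $r_N=Z^u_{N+1}(x_0)/Z^u_N(x_0)$. Evaluating on $\chi(x_0,\cdot)$ shows that $r_N=e^{P'}+O(N^{-A})$ for some $P'$, and in the limit $f^{-1}_*\mu^u=e^{P'-\varphi}\mu^u$. By Lemma \ref{lem:pressure}, $P'=P(\varphi)$ and $\mu^u$ is positive on open sets. The family $\mu^s$ is obtained in the same way.

Openness follows from condition 4, because $K_N(\varphi)\le e^{2N\|\varphi-\varphi'\|_\infty}K_N(\varphi')$. \qed

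\subsection{Proof of Theorem C}

\begin{lemma}\label{lem:mixing}
Let $|F|\le1$ and $|F(y)-F(y')|\le\max_{0\le i\le n^2}d(f^iy,f^iy')^\theta$. Put $q=n+n^2$. For every $A$, uniformly in $F$ and in the test function $\psi$,
\[
\int\psi\,\big(F\circ f^n-\mm_\varphi(F)\big)\,d\mu^u=O(n^{-A}),\qquad\mm_{n,2q-n}(F)=\mm_\varphi(F)+O(n^{-A}).
\]
\end{lemma}

\begin{proof}
Let $\phi=\psi\cdot F\circ f^n$ and $\phi_1=(\phi\,e^{S_q\varphi})\circ f^{-q}$. Then
\[
\mu^u(\phi)=e^{-qP(\varphi)}\mu^u(\phi_1),\qquad\mu_{2q}(\phi)=(r_q\cdots r_{2q-1})^{-1}\mu_q(\phi_1).
\]
By a partition of unity and \eqref{eq:leafgibbs}, $\phi_1$ is a combination of test functions whose coefficients have total size $O(e^{qP(\varphi)})$. So \eqref{eq:rate} gives $\mu^u(\phi)=\mu_{2q}(\phi)+O(n^{-A})$.

Proposition \ref{pro:equi} with $N=2q$ now gives the first estimate, with $\mm_{n,2q-n}(F)$ in place of $\mm_\varphi(F)$. Integrate it over unstable plaques, using a partition of unity on $M$ and Theorem \ref{thm:CRH}. Since $\mm_\varphi$ is invariant, this gives the second estimate, and hence the first.
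\end{proof}

The same integration against a H\"older function on $M$ proves item 2. The lemma also shows that $\mm_{n,2q-n}\to\mm_\varphi$ weakly. Since $K_N$ is bounded, item 1 follows from \eqref{eq:product} and \eqref{eq:rate}.

For item 3 we use Ornstein's theory \cite{Ornstein,Shields}. A finite partition is \emph{very weak Bernoulli} if for every $\eta>0$ there is $L$ such that the law of the next $L$ symbols, conditioned on any finite past, is on average within $\eta$ of the unconditioned law in the $\bar d$ distance. If an increasing sequence of such partitions generates, the system is Bernoulli.

Let $L=n^2$ and $\bar d_L(y,y')=\frac1L\sum_{i<L}d(f^iy,f^iy')$. Let $\ell$ be a probability that is absolutely continuous with respect to some $\mu^u_x$. Approximate its density in $L^1$ by combinations of test functions. Lemma \ref{lem:mixing} and Kantorovich duality show that the transport distance for $\bar d_L$ between $f^n_*\ell$ and $\mm_\varphi$ tends to zero. Since $\bar d_L(y,y')\le\bar d_L(f^ny,f^ny')+C/n$, the same holds for $\ell$ and $\mm_\varphi$.

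Let $\mathcal P$ be a finite partition with $\sum_i\mm_\varphi(\partial_{\lambda^i}\mathcal P)<\infty$, where $\partial_r\mathcal P$ is the $r$-neighborhood of its boundary. Partitions generated by balls of almost any radii have this property, and they include an increasing generating sequence. If two points are in different atoms, then they are $r$-separated or both lie in $\partial_r\mathcal P$. Hence the $\bar d$ distance between the laws of the first $L$ symbols under $\ell$ and under $\mm_\varphi$ tends to zero.

By the Borel--Cantelli lemma, for almost every $x$ the atom of $\bigvee_{i\ge1}f^i\mathcal P$ through $x$ contains an unstable neighborhood of $x$. Refine this partition by a measurable partition into unstable plaques. By Theorem \ref{thm:CRH}, almost all of the resulting conditional measures are probabilities $\ell$ as above. Dominated convergence and convexity of $\bar d$ show that $\mathcal P$ is very weak Bernoulli. \qed

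\section{Applications and concluding remarks}\label{sec:final}

\begin{proof}[Proof of Corollary A]
For a potential with the Bowen property, \cite[Theorems 4.2 and 4.4]{CPZ}, applied to $f$ and $f^{-1}$, give families that satisfy \eqref{eq:conformal} and whose plaques have mass $\asymp1$. The proof of $1\Rightarrow3$ then shows that $K_N(\varphi_0)$ is bounded. Take $\delta,N_0$ from Theorem B, and $N\ge N_0$ with $2K_N(\varphi_0)<N^\delta$. Any $\eta$ with $e^{2N\eta}\le2$ works.

It remains to see that $\log J^u$ has the Bowen property. Let $h$ be a center holonomy between unstable plaques. By the chain rule, $\exp(S_n\log J^u\circ h-S_n\log J^u)$ is the ratio of the Jacobians of $f^nhf^{-n}$ and $h$. Both are bounded above and below, by Section \ref{sub:approx}.
\end{proof}

The Bowen property is a linear condition, so the potentials that have it form a set with empty interior as soon as one potential does not. For example, let $f$ be the time-one map of the geodesic flow of a negatively curved manifold with a closed geodesic of length one. A potential with the Bowen property must be constant on the corresponding orbit. Corollary A applies to $s\varphi$ for \emph{every} H\"older function $\varphi$ and all small $s$.

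The arguments above leave two points open. The proof of Theorem A moves both ends of an orbit segment, and so it uses both families.

\begin{question}
For a smooth, transitive and accessible center isometry, does the existence of a continuous family $\mu^u$ of full support imply that $\varphi$ is tame?
\end{question}

Smoothness of the center bundle is what allows us to carry the normal form from one leaf to all the others.

\begin{question}
Does Theorem B hold for $C^\infty$ center isometries whose center bundle is only H\"older?
\end{question}

\section{Appendix: Proof of Theorem D}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on $\Tor^2$. Then $AJA=J$ and $(JA)^2=-I$. Since $\det(A^j\pm J)=2$ for all $j$, a periodic orbit $O$ with $JO=\pm O$ consists of points with $2x=0$. Take two other periodic orbits $O_1,O_2$, of different periods. Choose an even trigonometric polynomial $k_0$ such that $k=k_0-k_0\circ JA$ has sums $1$ and $\sqrt2$ over $O_1$ and $O_2$. Then $k\circ JA=-k$, the sums over $JO_1,JO_2$ are $-1,-\sqrt2$, and $k(0)=0$. For $\alpha\in\R^3$ define
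\[
f_\alpha(x,\vartheta)=(Ax,\vartheta+k(x)\alpha),\qquad(x,\vartheta)\in\Tor^2\times\Tor^3 .
\]
This is a smooth center isometry, of the kind used in the appendix of \cite{CRH}. The map $(x,\vartheta)\mapsto(Jx,\vartheta)$ conjugates it to its inverse. All potentials below depend only on $\vartheta$.

\begin{lemma}\label{lem:steer}
Given $\ep,L>0$ there is $T$ such that, for all $x,y\in\Tor^2$ and $|s|\le L$, some $z$ satisfies $d(z,x)<\ep$, $d(A^Tz,y)<\ep$ and $|S_Tk(z)-s|<\ep$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that, for a given triple $(x,y,s)$, every large $T$ works. Fix orbit segments that connect $x,O_1,JO_1,O_2,JO_2,0,y$ in this order, with jumps less than $\ep'\ll\ep$. Insert any number of turns around each periodic orbit, and shadow. The sum of $k$ is a constant plus $a+b\sqrt2+O(\ep')$, where we can choose $a,b\in\Z$ freely. Waiting at $0$ adjusts the total time.
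\end{proof}

If the coordinates of $\alpha$ are rationally independent, the lemma shows that a fixed iterate of $f_\alpha$ sends every $\ep$-ball to a $C\ep$-dense set. Center stable leaves are not expanded, so the same holds for unstable balls of radius $C\ep$. Hence $W^u$ is minimal, and by the conjugacy so is $W^s$.

\begin{lemma}\label{lem:closed}
If $\alpha_i\to\alpha$ and $\varphi_i\to\varphi$ uniformly, every limit of equilibrium states of $(f_{\alpha_i},\varphi_i)$ is an equilibrium state of $(f_\alpha,\varphi)$.
\end{lemma}

\begin{proof}
The entropy of an invariant measure equals that of its projection to $\Tor^2$, so it is upper semicontinuous. It remains to show that the pressure of $\varphi$ is lower semicontinuous in $\alpha$. Let $P$ be its value at $\alpha$ and fix $\eta>0$.

Take separated sets that nearly realize $P$ at a small scale, and let $\ep$ be much smaller than that scale. Sort their points into $O(n)$ classes, according to the values of $\vartheta$ and $S_nk(x)$ up to $\ep$. For arbitrarily large $n$ we obtain $\vartheta_0$, $s_0$ and an $(n,\ep_0)$-separated set $E\subset\Tor^2$, with $\ep\ll\ep_0$, such that
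\[
|S_nk-s_0|<\ep\ \text{ on }E,\qquad\sum_{x\in E}e^{S_n\varphi(x,\vartheta_0)}\ge e^{n(P-\eta)} .
\]
Form pseudo-orbits of $A$ by alternating blocks $x,\dots,A^nx$ and reversed blocks $JA^nx',\dots,Jx'$, with arbitrary $x,x'\in E$. Join consecutive blocks by segments of length $T$ from Lemma \ref{lem:steer}. Extending a pseudo-orbit changes the sum of $k$ along the part of the shadowing orbit already built by $O(\ep)$. So the joining segments can be chosen, one after another, to make the running sum $O(\ep)$ at the start of each direct block and $s_0+O(\ep)$ at the start of each reversed one.

Start these orbits at $\vartheta_0$. Up to $O(\ep)$, a reversed block visits the same points of $\Tor^3$ as the corresponding direct block. The running sums of $k$ are bounded by $C(n+T)$, so for $\alpha'$ near $\alpha$ the orbits of $f_{\alpha'}$ and $f_\alpha$ remain $\ep$-close forever. If $\ep$ is small, the pressure at $\alpha'$ is therefore at least $(n(P-2\eta)-CT)/(n+T)$. This exceeds $P-3\eta$ for large $n$.
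\end{proof}

The translation $\iota$ of $\vartheta$ by $(1/2,0,0)$ commutes with every $f_\alpha$. Call $n\in\Z^3$ \emph{odd} if its first coordinate is odd. We construct non-zero vectors $\alpha_j\in\mathbb Q^3$, odd vectors $n_j\perp\alpha_j$, functions $c_j=\cos2\pi(\langle n_j,\vartheta\rangle-b_j)$ and $\iota$-invariant trigonometric polynomials $\varphi_j$. They will be such that the following condition holds at $(\alpha_j,\varphi_j)$:
\begin{equation}\tag{$*_j$}
\int c_0c_j\,d\mm>\tfrac12\quad\text{for every equilibrium state }\mm .
\end{equation}
By Lemma \ref{lem:closed} this is an open condition on the pair $(\alpha,\varphi)$. Note that $c_j\circ\iota=-c_j$ and that $\langle n_j,\vartheta\rangle$ is invariant under $f_{\alpha_j}$.

Start with any $\alpha_0\perp n_0$ and $\varphi_0=\ep c_0^2$, with $\ep>0$ as small as we like. Each level set of $\langle n_0,\vartheta\rangle$ carries a measure of maximal entropy. So every equilibrium state has $c_0^2=1$ almost everywhere, and $(*_0)$ holds.

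Enumerate $\Z^3\setminus\{0\}$ as $(m_j)$, and suppose that stage $j$ is complete. Choose an odd $n_{j+1}\perp\alpha_j$ that is parallel to neither $n_j$ nor $m_j$. An ergodic equilibrium state of $(f_{\alpha_j},\varphi_j)$ is carried by a set
\[
\Sigma=\{\langle n_j,\vartheta\rangle=a,\ \langle n_{j+1},\vartheta\rangle=b_{j+1}\}.
\]
Applying $\iota$ if necessary, we may assume that the constant $c_j|\Sigma$ is positive. This defines $c_{j+1}$. For a tiny $\ep_j>0$ put
\[
\varphi_{j+1}=\varphi_j+\ep_j\,c_{j+1}\cos2\pi(\langle n_j,\vartheta\rangle-a).
\]
The added term is maximal exactly on $\Sigma\cup\iota\Sigma$. So the equilibrium states of $(f_{\alpha_j},\varphi_{j+1})$ are those of $(f_{\alpha_j},\varphi_j)$ that are carried by this set. There $c_{j+1}=c_j/|c_j|$, and $|c_j|\le1$ is constant. Hence $(*_{j+1})$ holds at $(\alpha_j,\varphi_{j+1})$. It still holds at a nearby rational $\alpha_{j+1}\perp n_{j+1}$ with $\langle m_j,\alpha_{j+1}\rangle\ne0$.

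Make the successive changes small enough that $\alpha_j\to\alpha$, that $\varphi_j\to\varphi$ in $C^\infty$, and that $\langle n_j,\alpha\rangle\to0$. We also arrange that all the open conditions $(*_j)$ and $\langle m_j,\alpha\rangle\ne0$ hold in the limit. Then $f=f_\alpha$ has minimal strong foliations, and $\|c_j\circ f-c_j\|_\infty\to0$.

Suppose that $(f,\varphi)$ has a single equilibrium state $\mm$. It is ergodic and $\iota$-invariant. A weak limit $c$ of the $c_j$ in $L^2(\mm)$ is $f$-invariant and has mean zero, so $c=0$. But the conditions $(*_j)$ give $\int c_0c\,d\mm\ge1/2$, a contradiction.

The choice of $n_{j+1}$ does not involve the potential. So finitely many potentials, each with its own functions $c_j$, can be treated at each stage with the same vectors $n_j,\alpha_j$. Starting a new and smaller potential at every stage gives the sequence $\varphi^{(i)}\to0$ for a single map $f$. \qed

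\end{document}
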